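\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Critical Galton-Watson branching processes with countably many types beyond positive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an indecomposable critical Galton-Watson process with countably many types whose mean matrix may be null recurrent or transient. Its survival is governed by the Perron roots of a family of truncated mean matrices. When these matrices mix uniformly and vary slowly, we describe the decay of the survival probability, prove a Yaglom-type theorem with nonlinear normalization, and show that the population and its family tree converge to those of Neveu's continuous-state branching process. The hypotheses are verified for processes with a diffusive spine. Their survival probability is $\exp\{-(\kappa+o(1))n^{\beta}\}$ with an explicit $\kappa$, and every $\beta\in(0,1)$ occurs.
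\end{abstract}

\section{Definition of the process and its truncated mean matrices}\label{se1}

Let $\mathbf Z(n)=(Z_j(n))_{j\in\mathbb N}$, $n\ge0$, be a Galton-Watson process with type space $\mathbb N=\{1,2,\dots\}$. We write $\mathbb P_i$ and $\mathbb E_i$ when it starts from one particle of type $i$. Such a particle has $Z_{ij}$ children of type $j$, and $Z_i:=\sum_jZ_{ij}$ is finite with probability 1. Put
\[
F_i(\mathbf s):=\mathbb E\prod_js_j^{Z_{ij}},\qquad Q_i(n):=\mathbb P_i(\mathbf Z(n)\ne\mathbf 0),\qquad |\mathbf Z(n)|:=\sum_jZ_j(n).
\]

Throughout, the mean matrix $\mathbf M=(M_{ij})=(\mathbb EZ_{ij})$ is irreducible and aperiodic, and the process is \emph{critical}: the entries of $\mathbf M^n$ are finite and $(M^{(n)}_{ij})^{1/n}\to1$. By \cite{VJ}, there are two possibilities. Either all $M_{ij}^{(n)}$ have positive limits, and $\mathbf M$ is positive recurrent, or they all tend to zero, and $\mathbf M$ is null recurrent or transient. Vatutin, Dyakonova and Topchii \cite{VDT} studied the first possibility and left the second aside. We allow both, and the second is our main concern.

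We fix a positive vector $u$ such that
\begin{equation}\label{u}
\mathbf Mu=u,\qquad \sup_iQ_i(1)/u_i<\infty .
\end{equation}
A positive solution of $\mathbf Mu=u$ always exists in the recurrent case. The second condition holds if $\inf_iu_i>0$. The vector $u$ may be unbounded. Set
\[
W_i:=\sum_ju_jZ_{ij},\qquad W(n):=\sum_ju_jZ_j(n),\qquad P(i,j):=M_{ij}u_j/u_i .
\]
The Markov chain $X_n$ with transition matrix $P$ is called the \emph{spine}.

Products, minima and inequalities of vectors are componentwise, and a number in a vector formula stands for a constant vector. The symbol $\|\cdot\|$ denotes the supremum norm of a column, the $L_1$-norm of a row, and the supremum of the $L_1$-norms of the rows of a matrix.

For $x>0$ let $b_x:=\min(xu,1)$ and introduce the \emph{truncated matrix}
\begin{equation}\label{Px}
P_x(i,j):=\frac{u_j}{u_i}\,\mathbf 1\{xu_j<1\}\int_0^1\frac{\partial F_i}{\partial s_j}(1-wb_x)\,dw .
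\end{equation}
It is substochastic and increases to $P$ as $x\downarrow0$. Let $e^{-\ell(x)}:=\lim_n\|P_x^n\|^{1/n}$ be its spectral radius. The function $\ell$ is nondecreasing. By criticality $\ell(x)\to0$ as $x\to0$, because $e^{-n\ell(x)}\ge P_x^n(1,1)\to M^{(n)}_{11}$. Define
\[
\Phi(x):=x\ell(x),\qquad V(y):=\int_{1/y}^1\frac{dx}{\Phi(x)}\quad(y\ge1),
\]
with $1/\infty=0$ and $V(y):=0$ for $y<1$. For a single type with $u=1$ we have $P_x=(1-F(1-x))/x$, so $\Phi(x)\sim F(1-x)-1+x$ is the usual function of the critical theory.

\begin{definition}\label{d1}
The process belongs to the class $\mathcal N$ if the following conditions hold.
\begin{itemize}
\item[$\mathrm{(i)}$] There are $c,C>0$ such that, for all small $x$, $0<\ell(x)<\infty$ and the eigenvalue $e^{-\ell(x)}$ of $P_x$ has a right eigenvector $\varphi_x\ge0$ and a left probability eigenvector $\nu_x$ with $\nu_x\varphi_x=1$, $\varphi_x(1)\ge c$ and
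\[
\big\|e^{n\ell(x)}P_x^n-\varphi_x\nu_x\big\|\le Ce^{-cn\ell(x)},\qquad n\ge0 .
\]
\item[$\mathrm{(ii)}$] As $x\to0$, uniformly in $y\in[x/\log^2x,\,x]$,
\[
\ell(y)/\ell(x)\to1,\qquad\|\varphi_y-\varphi_x\|\to0,\qquad\|\nu_y-\nu_x\|\to0 .
\]
\end{itemize}
\end{definition}

Condition (i) asks for the Perron-Frobenius theorem for $P_x$ only on the time scale $1/\ell(x)$ of that matrix. The spine itself need not be ergodic. Condition (ii) is a slightly strengthened slow variation, and corresponds to $\alpha=0$ in $\Phi(x)=x^{1+\alpha}\ell(x)$. In the positive recurrent setting of \cite{VDT} this value of $\alpha$ requires very heavy offspring tails. In the null case it occurs with bounded offspring numbers. The reason is that the spine wanders to types with large $u_j$, where the truncation acts as an absorbing boundary, and this boundary moves slowly with $x$.

Put $x_n:=\sup_iQ_i(n)/u_i$ and, once $x_n$ is small,
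\begin{equation}\label{qn}
\ell_n:=\ell(x_n),\quad \varphi^{(n)}:=\varphi_{x_n},\quad\nu^{(n)}:=\nu_{x_n},\quad q(n):=\sum_i\nu^{(n)}(i)\frac{Q_i(n)}{u_i}.
\end{equation}
Our main results are the next two theorems.

\begin{theorem}\label{t1}
Let the process belong to $\mathcal N$. Then $x_n\to0$ and, as $n\to\infty$,

1) $\displaystyle\int_{q(n)}^1\frac{dx}{\Phi(x)}\sim n$;

2) for each $i$ we have $Q_i(n)\sim u_i\varphi^{(n)}(i)q(n)$, the factor $\varphi^{(n)}(i)$ stays bounded away from $0$ and $\infty$, and
\[
\sup_{k\ge0}\left|\frac{Q_i(n+k)}{Q_i(n)}-e^{-k\ell_n}\right|\to0;
\]

3) for each $i$ and $z>0$
\[
\mathbb P_i\big(\ell_nV(W(n))\le z\,\big|\,\mathbf Z(n)\ne\mathbf0\big)\to1-e^{-z}.
\]
\end{theorem}

Let $Z(k,n)$ be the number of particles of generation $k$ that have descendants in generation $n$. Two limit processes appear below. The first is the Markov branching process $R(\tau)$, $R(0)=1$, whose particles split at rate 1 into $k\ge2$ particles with probability $1/(k(k-1))$. The second is Neveu's continuous-state branching process $\Xi(\tau)$. They satisfy
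\[
\mathbb Ey^{R(\tau)}=1-(1-y)^{e^{-\tau}},\qquad \mathbb E\big[e^{-\lambda\Xi(\tau)}\,\big|\,\Xi(0)=\xi\big]=\exp\big\{-\xi\lambda^{e^{-\tau}}\big\}.
\]

\begin{theorem}\label{t2}
Let the process belong to $\mathcal N$. Fix a type $i$ and numbers $0<\tau_1<\dots<\tau_r$, and let $k_l=k_l(n)<n$ satisfy $\log(\ell_{n-k_l}/\ell_n)\to\tau_l$. Then

1) under $\mathbb P_i(\,\cdot\,|\,\mathbf Z(n)\ne\mathbf0)$,
\[
\big(Z(k_l,n)\big)_{l\le r}\overset{d}{\to}\big(R(\tau_l)\big)_{l\le r};
\]

2) if the process starts from $[\xi/Q_i(n)]$ particles of type $i$, where $\xi>0$, then
\[
\big(q(n-k_l)W(k_l)\big)_{l\le r}\overset{d}{\to}\big(\Xi(\tau_l)\big)_{l\le r},\qquad\Xi(0)=\xi .
\]
\end{theorem}

We now describe a large family of null processes in $\mathcal N$. The types are labelled either by $\mathbb N$ or by $\mathbb Z^d$, and $\sigma>0$ is a constant. In the first case $Y$ denotes $\sigma$ times a Bessel process of any real dimension $d>0$. In the second case $Y$ is $\sigma$ times a standard Brownian motion in $\mathbb R^d$, and $|\cdot|$ is any norm. Let $\lambda_0$ be the principal eigenvalue of $Y$ killed on leaving $\{|z|<1\}$. For the Bessel process and for the Euclidean norm, $\lambda_0=\sigma^2z_d^2/2$, where $z_d$ is the first positive zero of $J_{d/2-1}$.

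\begin{definition}\label{d2}
The spine is diffusive if
\begin{itemize}
\item[$\mathrm{(a)}$] $\sup_i\sum_{|j-i|>r}P(i,j)\to0$ as $r\to\infty$, and $(X_{[tN^2]}/N)_{t\ge0}$ converges in law to $Y$ started at $z$ whenever $N\to\infty$ and $X_0/N\to z$;
\item[$\mathrm{(b)}$] $\|P^{[\varepsilon N^2]}(i,\cdot)-P^{[\varepsilon N^2]}(j,\cdot)\|\to0$ for every $\varepsilon>0$, whenever $|i|=O(N)$ and $|i-j|=o(N)$.
\end{itemize}
\end{definition}

Lemma \ref{Lex} shows that the following spines are diffusive.
\begin{itemize}
\item[(A)] Chains on $\mathbb N$ with bounded jumps such that $\inf_{|i-j|\le1}P(i,j)>0$ and, as $i\to\infty$,
\[
i\sum_j(j-i)P(i,j)\to\mu,\qquad\sum_j(j-i)^2P(i,j)\to\sigma^2,
\]
where $d:=1+2\mu/\sigma^2>0$.
\item[(B)] Irreducible aperiodic random walks on $\mathbb Z^d$ with mean zero and covariance matrix $\sigma^2I$.
\end{itemize}

\begin{theorem}\label{t3}
Let the spine be diffusive, let $\log u_i\sim a|i|^\gamma$ as $|i|\to\infty$ for some $a,\gamma>0$, and suppose that, for every $\delta>0$,
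\begin{equation}\label{tail}
\sup_{i:\,u_i\le e^s}u_i^{-1}\mathbb E\big[W_i;\,Z_i>e^{\delta s}\big]=o(s^{-2/\gamma}),\qquad s\to\infty .
\end{equation}
Then $M^{(n)}_{ij}\to0$ and the process is critical and belongs to $\mathcal N$. Put
\[
\beta:=\frac{\gamma}{\gamma+2},\qquad\kappa:=\Big(\frac{\lambda_0a^{2/\gamma}}{\beta}\Big)^{\beta}.
\]
For all types $i,j$, as $n\to\infty$,

1) $\log Q_i(n)\sim-\kappa n^\beta$, $\ \ell_n\sim\beta\kappa n^{\beta-1}$ and $Q_i(n)/Q_j(n)\to u_i/u_j$;

2) for each $z>0$
\[
\mathbb P_i\big(\log|\mathbf Z(n)|\le zn^{\beta(1-\beta)}\,\big|\,\mathbf Z(n)\ne\mathbf0\big)\to1-\exp\big\{-\beta\kappa(z/\kappa)^{1/\beta}\big\};
\]

3) under $\mathbb P_i(\,\cdot\,|\,\mathbf Z(n)\ne\mathbf0)$ the finite-dimensional distributions of $Z([tn],n)$, $0<t<1$, converge to those of $R\big(-(1-\beta)\log(1-t)\big)$. In particular, the conditional probability that the most recent common ancestor of generation $n$ lived at most $tn$ generations earlier tends to $t^{1-\beta}$.
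\end{theorem}

\textbf{Remark.} Condition (\ref{tail}) is automatic for bounded offspring numbers, and it allows infinite second moments. As an illustration take $M_{ii}=1/2$, $M_{i,i+1}=e^{-a}/4$ and $M_{i+1,i}=e^{a}/4$ for $i\in\mathbb N$, with all other entries zero, and assume $\sup_i\mathbb E[Z_i\log^2Z_i;Z_i>K]\to0$ as $K\to\infty$. This matrix is transient, $u_i=ie^{ai}$, $d=3$, $\beta=1/3$ and $\kappa^3=3\pi^2a^2/4$. Raising the single entry $M_{11}$ to $3/4$ gives a null recurrent matrix with $u_i=e^{ai}$, $d=1$ and $\kappa^3=3\pi^2a^2/16$. In both cases $\log|\mathbf Z(n)|$ is of order $n^{2/9}$ given survival.

\textbf{Remark.} The class $\mathcal N$ also contains the processes of \cite{VDT} at the endpoint $\alpha=0$, which is excluded there; see the end of Section \ref{se5}. Two limitations should be noted. Part 1 of Theorem \ref{t1} determines the time needed to reach a given survival probability, and in Theorem \ref{t3} this gives $Q_i(n)$ only on the logarithmic scale. For null processes with $\alpha>0$ we obtain only the order of $Q_i(n)$; see the remark after Lemma \ref{Lsand}.

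The classical theorems of Kolmogorov \cite{Ko} and Yaglom \cite{Ya} were carried over to finitely many types by Joffe and Spitzer \cite{JS}. Slack \cite{Sl} treated one type with $\alpha\in(0,1]$, and the multitype versions are due to Vatutin \cite{Va} and to Goldstein and Hoppe \cite{GH}. For infinitely many types we mention Sagitov \cite{Sa}, de Raph\'elis \cite{dR}, the paper \cite{VDT}, and Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM}. The critical limit theorems of these four papers concern an ergodic spine. The single-type case $\alpha=0$ was solved by Nagaev and Wachtel \cite{NW}, from whom we take the normalization in part 3 of Theorem \ref{t1}. Lager{\aa}s and Sagitov \cite{LS} studied the corresponding reduced processes.

In the null case the results known to us concern particular models, such as catalytic branching random walks \cite{VT} and branching motions absorbed at a barrier. For branching Brownian motion with absorption, Kesten \cite{Ke} discovered the exponent $1/3$, and his bounds were sharpened in \cite{BBS14}. Berestycki, Berestycki and Schweinsberg \cite{BBS13} obtained Neveu's process \cite{Ne} as a limit for near-critical drift. Its genealogy is the Bolthausen-Sznitman coalescent \cite{BL}, which was predicted in \cite{BDMM} to be universal for such models. The closest work is that of Maillard and Schweinsberg \cite{MS}. For the Brownian model at critical drift they proved the counterparts of our statements with $\beta=1/3$, and also found the multiplicative constant in the survival probability. For branching random walks, the logarithmic asymptotics is due to A\"id\'ekon and Jaffuel \cite{AJ}. Theorems \ref{t1} and \ref{t2} derive this behavior from spectral properties alone, with no translation invariance, reversibility or geometry.

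The plan of reducing the iterations to one scalar by a ratio theorem follows \cite{Va,VDT}. The subtraction of a constant in Lemma \ref{Lsand} resembles the level-set method of Grigor'yan \cite{Gr} for heat kernels. Estimates of the form (i) are standard in the theory of quasi-stationary distributions \cite{CV}.

Section \ref{se2} compares the iterations of the generating function with powers of the truncated matrices. Section \ref{se3} contains the ratio limit theorem, which is the central step. Theorems \ref{t1} and \ref{t2} are deduced from it in Section \ref{se4}, and Theorem \ref{t3} is proved in Section \ref{se5}.

\section{Properties of generating functions}\label{se2}

For a vector $h\ge0$ define
\[
(Hh)_i:=u_i^{-1}\big(1-F_i(1-\min(uh,1))\big).
\]
If $uh\le1$, the branching property gives
\begin{equation}\label{Hn}
u_i(H^nh)_i=1-\mathbb E_i\prod_j(1-u_jh_j)^{Z_j(n)} .
\end{equation}
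Thus $g_n:=(Q_i(n)/u_i)_{i\in\mathbb N}=H^n(1/u)$, and $H^nh\le g_n$ for all $h\ge0$ and $n\ge1$. By (\ref{u}), $g_1$ is bounded.

\begin{lemma}\label{Lsub}
Each map $H^n$ is monotone and, for $h,h'\ge0$ and $A\ge1$,
\[
\|H^nh\|\le\|h\|,\qquad H^n(Ah+h')\le AH^nh+H^nh',\qquad\|H^nh-H^nh'\|\le\|h-h'\| .
\]
\end{lemma}

\textbf{Proof.} It suffices to take $n=1$. Mark the children of a type $i$ particle independently, a child of type $j$ with probability $\min(u_jh_j,1)$. Then $u_i(Hh)_i$ is the probability that there is a mark. This gives monotonicity. It also gives the first inequality, since the mean number of marks is at most $u_i\|h\|$.

The marks for $h+h'$ can be split into two classes whose probabilities do not exceed those for $h$ and for $h'$. Hence $H(h+h')\le Hh+Hh'$. If each mark for $Ah$ is retained with probability $1/A$, the retained marks have probabilities at most those for $h$. Hence $H(Ah)\le AHh$. The last inequality follows from $h\le h'+\|h-h'\|$.

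Lemma \ref{Lsub} is proved.

\begin{lemma}\label{Lsand}
If $0\le h\le x$ and $y>0$, then for all $n$
\[
P_x^nh\le H^nh\le y+P_y^nh .
\]
\end{lemma}

\textbf{Proof.} Write $\partial_jF_i=\partial F_i/\partial s_j$. This function is nondecreasing in $\mathbf s$. For $0\le f\le\mathbf s\le1$,
\begin{equation}\label{NL}
F_i(\mathbf s)-F_i(\mathbf s-f)=\sum_jf_j\int_0^1\partial_jF_i(\mathbf s-wf)\,dw .
\end{equation}
Indeed, this holds for every monomial, and all terms are nonnegative.

Let $e:=\min(uh,1)$. Then $e\le b_x$, and $e_j=u_jh_j$ if $xu_j<1$. So (\ref{NL}) with $\mathbf s=1$ and $f=e$ gives $Hh\ge P_xh$. Since $Hh\le x$, this can be iterated.

Next let $f:=(e-b_y)^+$, so that $f_j\le u_j(h_j-y)^+\mathbf 1\{yu_j<1\}$ and $e\le b_y+f\le1$. By (\ref{NL}),
\[
1-F_i(1-e)\le1-F_i(1-b_y)+\sum_jf_j\,\partial_jF_i(1-b_y).
\]
Here $1-F_i(1-b_y)\le yu_i$ and $\partial_jF_i(1-b_y)\le\int_0^1\partial_jF_i(1-wb_y)\,dw$. Thus $(Hh-y)^+\le P_y(h-y)^+$, and iteration gives the upper bound.

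Lemma \ref{Lsand} is proved.

Under Condition (i) we have $1\le\|\varphi_x\|\le\Gamma:=C+1$. For every fixed $i$ there is a $k$ with $P^k(i,1)>0$, and $\varphi_x(i)\ge P_x^k(i,1)\varphi_x(1)$. Therefore
\begin{equation}\label{phii}
\liminf_{x\to0}\varphi_x(i)>0 .
\end{equation}
Also $\|P_y^n\|\to0$ as $n\to\infty$ for every small $y$. By Lemma \ref{Lsand}, $\|H^nh\|\downarrow0$ for every bounded $h$. In particular, $x_n\downarrow0$.

\textbf{Remark.} Suppose that (i) holds and that $\ell$ varies regularly with an index $\alpha>0$. Choose $y_n$ with $n\ell(y_n)\to1$. Then $Q_i(n)\asymp y_n$ for each $i$. The lower bound follows from $g_n\ge yP_y^n1\ge ye^{-n\ell(y)}\varphi_y/\Gamma$ with $y=y_n$. For the upper bound, Lemma \ref{Lsand} shows that $x_n$ falls from $4y$ to $2y$ within $O(1/\ell(y))$ steps, and it remains to sum over dyadic values of $y$. So the same function $\Phi$ gives the correct order for all $\alpha>0$.

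From now until the end of Section \ref{se4} the process belongs to $\mathcal N$. Since $\ell$ varies slowly, for each $K>1$ and $y\to\infty$,
\begin{equation}\label{V}
V(Ky)-V(y)\sim\frac{\log K}{\ell(1/y)},\qquad V(y)\ell(1/y)\to\infty,\qquad V(Ky)\sim V(y).
\end{equation}
The vector $\nu_y=e^{\ell(y)}\nu_yP_y$ is supported by $\{j:yu_j<1\}$. Taking $y=x/\varepsilon$ and using (ii), we get
\begin{equation}\label{supp}
\nu_x\{j:\,xu_j\ge\varepsilon\}\to0\quad\text{as }x\to0,\text{ for each }\varepsilon>0 .
\end{equation}

\begin{lemma}\label{Lblock}
For $B\ge1$ and $\varepsilon>0$ there is a $t_0=t_0(B,\varepsilon)\ge1$ with the following property. For every $t>t_0$ and all sufficiently small $x$,
\[
\big\|e^{n\ell(x)}H^nh-(\nu_xh)\varphi_x\big\|\le\varepsilon x\qquad\text{if }\ 0\le h\le Bx\ \text{ and }\ t_0\le n\ell(x)\le t .
\]
\end{lemma}

\textbf{Proof.} Choose $t_0$ with $BCe^{-ct_0}\le\varepsilon/4$, and put $y:=\varepsilon e^{-t}x/2$. By Lemma \ref{Lsand}, $P_{Bx}^nh\le H^nh\le y+P_y^nh$. For $z=Bx$ and for $z=y$, Conditions (i) and (ii) give
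\[
\big\|e^{n\ell(x)}P_z^nh-(\nu_xh)\varphi_x\big\|\le\big(BCe^{-ct_0}+o(1)\big)x
\]
uniformly in the stated $h$ and $n$. Finally, $e^{n\ell(x)}y\le\varepsilon x/2$.

Lemma \ref{Lblock} is proved.

\section{Ratio limit theorem}\label{se3}

The next theorem says that the iterations of $H$ retain a single scalar characteristic of a small initial vector. The number of iterations may be arbitrarily large.

\begin{theorem}\label{ratio}
Fix $B\ge1$. Let $m\to\infty$, and let $n$ and $h$ depend on $m$ in such a way that
\[
n\ell_m\to\infty,\qquad0\le h\le Bq(m),\qquad\theta:=\nu^{(m)}h/q(m)\ge1/B .
\]
Then
\[
\big\|H^nh-\theta^{\,\ell_{m+n}/\ell_m}\,g_{m+n}\big\|=o(q(m+n)).
\]
\end{theorem}

The proof rests on three lemmas. In the first we consider any sequence $h_n=H^nh$ with bounded $h\ge0$. We extend the notation (\ref{qn}) to it by setting $x_n=\|h_n\|$ and $q(n)=\nu^{(n)}h_n$.

Let $t_*:=t_0(1,1/(32\Gamma))$ and $c_*:=e^{-t_*-1}/(8\Gamma)$. Fix $x_*$ so small that three things hold for all $x\le x_*$: $\ell(x)\le1$; Lemma \ref{Lblock} applies with $B=1$, $\varepsilon=1/(32\Gamma)$ and $t=t_*+1$; and $\|\nu_y-\nu_x\|\le1/(4\Gamma)$ for $c_*x\le y\le x$. If $0<x_n\le x_*$, put $n^+:=n+\lceil t_*/\ell_n\rceil$. Then
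\begin{equation}\label{step}
\big\|e^{(n^+-n)\ell_n}h_{n^+}-q(n)\varphi^{(n)}\big\|\le x_n/(32\Gamma).
\end{equation}
We call such a moment $n$ \emph{regular} if $q(n)\ge x_n/(4\Gamma)$.

\begin{lemma}\label{Lreg}
Suppose that $(h_n)$ has a regular moment. Then $x_n/(2\Gamma)\le q(n)\le x_n$ for all large $n$. For each fixed $t$, uniformly in $0\le k\le t/\ell_n$,
\begin{equation}\label{loc}
\big\|e^{k\ell_n}h_{n+k}-q(n)\varphi^{(n)}\big\|=o(q(n)),\quad q(n+k)\sim e^{-k\ell_n}q(n),\quad\ell_{n+k}\sim\ell_n .
\end{equation}
Moreover,
\begin{equation}\label{glob}
V(1/q(n))\sim V(1/x_n)\sim n,\qquad n\ell_n\to\infty .
\end{equation}
\end{lemma}

\textbf{Proof.} Let $n$ be regular and $E:=e^{(n^+-n)\ell_n}\le e^{t_*+1}$. The right-hand side of (\ref{step}) is at most $q(n)/8$. Hence
\[
\tfrac78q(n)\le E\,\nu^{(n)}h_{n^+}\le Ex_{n^+}\le\big(\Gamma+\tfrac18\big)q(n).
\]
It follows that $x_{n^+}\ge c_*x_n$ and $q(n^+)/x_{n^+}\ge7/(9\Gamma)-1/(4\Gamma)>1/(4\Gamma)$. So $n^+$ is regular. We obtain regular moments $n_0<n_1<\dots$ with $n_{j+1}=n_j^+$ and $x_{n_{j+1}}\ge c_*x_{n_j}$.

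Fix a small $\varepsilon>0$ and an integer $p$ with $pt_*\ge t_0(1,\varepsilon)$. For large $n$ define $j$ by $n_{j+p}\le n<n_{j+p+1}$, and put $x:=x_{n_j}$. Then $c_*^{p+1}x\le x_n\le x$, so $\ell_n\sim\ell(x)$ and $\|\varphi^{(n)}-\varphi_x\|+\|\nu^{(n)}-\nu_x\|\to0$. For $k\le t/\ell_n$ the number $(n+k-n_j)\ell(x)$ is at least $t_0(1,\varepsilon)$ and is bounded. Lemma \ref{Lblock}, applied to $h_{n_j}$, gives
\[
\big\|e^{k\ell(x)}h_{n+k}-D\varphi_x\big\|\le4\Gamma\varepsilon D,\qquad D:=e^{-(n-n_j)\ell(x)}q(n_j).
\]
The case $k=0$ shows that $|q(n)/D-1|\le4\Gamma\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, the first relation in (\ref{loc}) follows. It implies $x_n\le(\Gamma+o(1))q(n)$ and $x_{n+k}\sim e^{-k\ell_n}x_n$. The other two relations now follow from (ii).

Take $k=\lceil1/\ell_n\rceil$. By (\ref{loc}) and (\ref{V}), $V(1/q(n+k))-V(1/q(n))\sim k$. Summing along the iterates of $n\mapsto n+\lceil1/\ell_n\rceil$, we obtain $V(1/q(n))\sim n$ on that subsequence. As $V$ varies slowly and $x_n$ is monotone, this extends to all $n$, with either $q(n)$ or $x_n$. The last assertion follows from (\ref{V}).

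Lemma \ref{Lreg} is proved.

\begin{lemma}\label{Lsurv}
The sequence $(g_n)$ has a regular moment. Hence Lemma \ref{Lreg} applies to it.
\end{lemma}

\textbf{Proof.} The sequence started from the constant vector $x_*$ is regular at moment $0$, and it is dominated by $g_n$ for $n\ge1$. So $x_n=\|g_n\|$ is positive and, by (\ref{glob}) for that sequence,
\begin{equation}\label{up}
\limsup_{n\to\infty}V(1/x_n)/n\le1 .
\end{equation}
Suppose that $(g_n)$ has no regular moment. Then (\ref{step}) gives $x_{n^+}\le\frac12e^{-(n^+-n)\ell_n}x_n$ for all large $n$. Since $\ell$ is nondecreasing,
\[
V(1/x_{n^+})-V(1/x_n)\ge\frac{(n^+-n)\ell_n+\log2}{\ell_n}\ge(n^+-n)\Big(1+\frac{\log2}{t_*+1}\Big).
\]
Summation contradicts (\ref{up}).

Lemma \ref{Lsurv} is proved.

From here on the notation (\ref{qn}) again refers to $(g_n)$. Lemma \ref{Lblock} makes a small relative error on each time block of length of order $1/\ell_n$, and the number of blocks is unbounded. The following lemma shows that a perturbation nevertheless stays small forever. It is the only place where (ii) is used with unbounded ratios $x/y$.

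\begin{lemma}\label{Lstab}
There is a constant $K$ such that, for each $\delta\in(0,1/12]$, all sufficiently large $m$ and every $h\ge0$ with $\|h-g_m\|\le\delta q(m)$,
\[
\|H^nh-g_{m+n}\|\le K\delta q(m+n)\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\textbf{Proof.} Let $t:=t_0(1,1/8)+1$ and $m_0:=m$. Define $k_j:=\lceil t/\ell_{m_j}\rceil$ and $m_{j+1}:=m_j+k_j$. Abbreviate
\[
G_j:=g_{m_j},\qquad q_j:=q(m_j),\qquad h^j:=H^{m_j-m}h,\qquad s_j:=\log(1/x_{m_j}).
\]
All asymptotic relations below hold as $m\to\infty$, uniformly in $j$. By (\ref{loc}), $q_{j+1}\sim e^{-t}q_j$ and $s_{j+1}-s_j\to t\ge2$. Put
\[
\delta_0:=\delta,\qquad\delta_{j+1}:=\delta_j/2+s_{j+1}^{-3/2}.
\]
For large $m$ we have $\sum_j\delta_j\le3\delta\le1/4$, and $\delta_j\ge s_j^{-3/2}$ for all $j$.

The number $y:=\delta_jq_j$ therefore lies in $[x_{m_j}/s_j^2,\,x_{m_j}]$. By (ii) and (\ref{loc}),
\[
k_j\ell(y)\to t,\qquad\|q_{j+1}\varphi_y-G_{j+1}\|=o(q_{j+1}).
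\]
Apply Lemma \ref{Lblock} at level $y$ to the constant vector $y$. For large $m$ we get
\begin{equation}\label{absorb}
H^{k_j}(\delta_jq_j)\le ye^{-k_j\ell(y)}\big(\varphi_y+\tfrac18\big)\le\delta_j\big(2G_{j+1}+\tfrac14q_{j+1}\big).
\end{equation}
Thus most of an additive error turns into a small multiple of $G_{j+1}$.

Let $A_0:=1$ and $A_{j+1}:=A_j/(1-2\delta_j)$, so that $A_j\le1+12\delta$. We claim that
\begin{equation}\label{ind}
h^j\le A_jG_j+\delta_jq_j,\qquad G_j\le A_jh^j+\delta_jq_j .
\end{equation}
For $j=0$ this is the hypothesis. If (\ref{ind}) holds for some $j$, then Lemma \ref{Lsub} and (\ref{absorb}) give
\[
h^{j+1}\le(A_j+2\delta_j)G_{j+1}+\tfrac14\delta_jq_{j+1},\qquad(1-2\delta_j)G_{j+1}\le A_jh^{j+1}+\tfrac14\delta_jq_{j+1}.
\]
Since $A_j+2\delta_j\le A_{j+1}$ and $1-2\delta_j\ge1/2$, these inequalities imply (\ref{ind}) for $j+1$.

From (\ref{ind}) and $\|G_j\|\le2\Gamma q_j$ we obtain $\|h^j-G_j\|\le27\Gamma\delta q_j$. By Lemma \ref{Lsub} the same bound holds for $\|H^nh-g_{m+n}\|$ when $m_j\le m+n<m_{j+1}$. For such $n$ we have $q(m+n)\ge e^{-t-1}q_j$.

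Lemma \ref{Lstab} is proved.

\textbf{Proof of Theorem \ref{ratio}.} Note that $1/B\le\theta\le B$. Let $m'$ be the first moment at which $q(m')$ is defined and does not exceed $\theta q(m)$. Then $m'\to\infty$. As $q(k+1)\sim q(k)$, we have $q(m')\sim\theta q(m)$. Hence $x_{m'}\asymp x_m$ and $\ell_{m'}\sim\ell_m$. Using (\ref{loc}) from the moment $\min(m,m')$, together with the monotonicity of $x_n$, we find
\begin{equation}\label{shift}
(m'-m)\ell_m=\log(1/\theta)+o(1).
\end{equation}

Fix $\delta\in(0,1/12]$. Put $\varepsilon:=\delta/(4\Gamma B)$ and $k:=\lceil t_0(B,\varepsilon)/\ell_m\rceil$. By Lemma \ref{Lblock} and (\ref{loc}),
\[
\|e^{k\ell_m}H^kh-\theta q(m)\varphi^{(m)}\|\le\varepsilon x_m,\qquad\|e^{k\ell_m}g_{m'+k}-\theta q(m)\varphi^{(m)}\|=o(x_m).
\]
Also $e^{k\ell_m}q(m'+k)\sim\theta q(m)\ge x_m/(2\Gamma B)$. So $\|H^kh-g_{m'+k}\|\le\delta q(m'+k)$ for large $m$. Eventually $n\ge k$, and Lemma \ref{Lstab} yields
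\[
\|H^nh-g_{m'+n}\|\le K\delta q(m'+n).
\]

Finally, apply (\ref{loc}) from the moment $\min(m,m')+n$. This is allowed because $\ell_n$ is nonincreasing. In view of (\ref{shift}) it gives $q(m'+n)\asymp q(m+n)$ and
\[
\big\|g_{m'+n}-\theta^{\,\ell_{m+n}/\ell_m}g_{m+n}\big\|=o(q(m+n)).
\]
Since $\delta$ is arbitrary, Theorem \ref{ratio} is proved.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{se4}

We first prove a slightly more general form of the conditional limit theorem.

\begin{lemma}\label{Lyag}
Fix $y>0$ and let $m:=[y/\ell_n]$. If $A_n$ are sets of types with $\liminf_n\nu^{(m)}(A_n)>0$, then
\[
\mathbb P_i\Big(\sum_{j\in A_n}u_jZ_j(n)>\frac1{q(m)}\ \Big|\ \mathbf Z(n)\ne\mathbf0\Big)\to e^{-y}.
\]
\end{lemma}

\textbf{Proof.} We have $m\to\infty$. By (\ref{glob}), $m=o(n)$, $n\ell_m\to\infty$ and $\ell_{m+n}/\ell_m\le m\ell_n/(m\ell_m)\to0$. For $\lambda>0$ put
\[
h_j:=\mathbf 1\{j\in A_n\}\,\big(1-e^{-\lambda q(m)u_j}\big)/u_j .
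\]
Then $h\le\lambda q(m)$, and $\nu^{(m)}h/q(m)=\lambda\nu^{(m)}(A_n)+o(1)$ by (\ref{supp}). Denote by $S_n$ the sum in the statement. By (\ref{Hn}), Theorem \ref{ratio}, (\ref{loc}) and (\ref{phii}),
\[
\mathbb E_i\big[1-e^{-\lambda q(m)S_n}\big]=u_i(H^nh)_i\sim Q_i(n+m)\sim e^{-y}Q_i(n).
\]
So the conditional Laplace transform of $q(m)S_n$ tends to $1-e^{-y}$ for every $\lambda>0$. The limit law on $[0,\infty]$ therefore has mass $1-e^{-y}$ at $0$ and mass $e^{-y}$ at $\infty$.

Lemma \ref{Lyag} is proved.

\textbf{Proof of Theorem \ref{t1}.} Part 1 is (\ref{glob}). Part 2 follows from (\ref{loc}) and (\ref{phii}); the uniformity over all $k$ follows because $Q_i(n+k)$ is nonincreasing in $k$. For part 3 take $A_n=\mathbb N$ in Lemma \ref{Lyag}. By (\ref{glob}), $\ell_nV(1/q(m))\to y$. As $V$ is monotone, it remains to let $y\uparrow z$ and $y\downarrow z$.

Theorem \ref{t1} is proved.

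\textbf{Proof of Theorem \ref{t2}.} Set $k_0:=0$, $\tau_0:=0$, $n_l:=n-k_l$ and $a_l:=e^{-(\tau_{l+1}-\tau_l)}$. Then $n_l\to\infty$ and $\ell_{n_l}/\ell_{n_{l+1}}\to a_l<1$. The last relation in (\ref{loc}) forces $(k_{l+1}-k_l)\ell_{n_{l+1}}\to\infty$. Write $H_l:=H^{k_{l+1}-k_l}$. Theorem \ref{ratio} gives the following implication: if $0\le h=O(q(n_{l+1}))$ and $\nu^{(n_{l+1})}h/q(n_{l+1})\to\theta>0$, then
\begin{equation}\label{imp}
\|H_lh-\theta^{a_l}g_{n_l}\|=o(q(n_l)).
\end{equation}

1) Fix $y_1,\dots,y_r\in[0,1)$ and define vectors $h^l$, $1\le l\le r$, by
\[
1-u_jh^l_j=\mathbb E_j\prod_{p=l}^ry_p^{Z(k_p-k_l,\,n_l)} .
\]
The product equals 1 if $\mathbf Z(n_l)=\mathbf0$. Otherwise its first factor is $y_l$. Hence
\[
h^r=(1-y_r)g_{n_r},\qquad h^l=(1-y_l)g_{n_l}+y_lH_lh^{l+1}\quad(l<r).
\]
By (\ref{imp}) and backward induction, $\|h^l-\theta_lg_{n_l}\|=o(q(n_l))$, where
\[
1-\theta_r=y_r,\qquad1-\theta_l=y_l\big(1-\theta_{l+1}^{a_l}\big).
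\]
One more application of (\ref{imp}) gives
\[
\mathbb E_i\Big[\prod_{l=1}^ry_l^{Z(k_l,n)}\,\Big|\,\mathbf Z(n)\ne\mathbf0\Big]=1-\frac{u_i(H_0h^1)_i}{Q_i(n)}\to1-\theta_1^{a_0}.
\]
With $\psi_l(y):=1-(1-y)^{a_l}$, the limit equals $\psi_0(y_1\psi_1(y_2\cdots\psi_{r-1}(y_r)\cdots))$. This is the joint generating function of $R(\tau_1),\dots,R(\tau_r)$.

2) Fix $\lambda_1,\dots,\lambda_r>0$. This time define $h^l$ by
\[
1-uh^l=e^{-\lambda_lq(n_l)u}\big(1-uH_lh^{l+1}\big),
\]
where the last bracket is replaced by 1 for $l=r$. By (\ref{imp}), (\ref{supp}) and backward induction, $h^l=O(q(n_l))$ and $\nu^{(n_l)}h^l/q(n_l)\to\theta_l$, where now
\[
\theta_r=\lambda_r,\qquad\theta_l=\lambda_l+\theta_{l+1}^{a_l}.
\]
By (\ref{Hn}), the expectation of $\exp\{-\sum_l\lambda_lq(n_l)W(k_l)\}$ equals
\[
\big(1-u_i(H_0h^1)_i\big)^{[\xi/Q_i(n)]}\to\exp\{-\xi\theta_1^{a_0}\}.
\]
This is the joint Laplace transform of $\Xi(\tau_1),\dots,\Xi(\tau_r)$.

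Theorem \ref{t2} is proved.

\section{Proof of Theorem \ref{t3}}\label{se5}

We begin with the two examples from Section \ref{se1} and a standard perturbation lemma.

\begin{lemma}\label{Lex}
The spines $\mathrm{(A)}$ and $\mathrm{(B)}$ are diffusive.
\end{lemma}

\textbf{Proof.} For (B), property (a) is Donsker's theorem and property (b) follows from the local central limit theorem.

For (A), property (a) is Lamperti's invariance principle \cite{La}. The form with a moving initial point follows from the diffusion approximation theorem \cite[Ch.~7, Theorem 4.1]{EK} applied to $X_k^2$. Indeed, as $X_k\to\infty$, the increment of this process has conditional mean $d\sigma^2+o(1)$ and conditional variance $(4\sigma^2+o(1))X_k^2$. For $d>0$ the chain is not positive recurrent \cite[Ch.~3]{MPW}, so it spends $o(n)$ of its first $n$ steps in any finite set.

To check (b), run independent copies from $i$ and $j$. Along a subsequence they converge to independent copies of $Y$ with the same initial point. By symmetry and Blumenthal's law, the difference of the limit processes takes both signs in every interval $(0,\varepsilon)$. Since the jumps are bounded, the two chains come within a fixed distance of each other in time $o(N^2)$, with probability tending to 1. They then meet in a bounded number of steps with probability at least some $p>0$. If they fail, they are still at a bounded distance and we repeat the argument. So, for every $r$, they meet before time $[\varepsilon N^2]$ with probability at least $1-(1-p)^r-o(1)$.

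Lemma \ref{Lex} is proved.

\begin{lemma}\label{Lpert}
Let $L$ be a substochastic matrix with spectral radius $\rho$, and let $\Pi$ be a rank-one projection with $\|\Pi\|\le K$. Suppose that $\|bL^n-\Pi\|\le\eta$ for some $b>0$ and $n\ge1$, where $\eta$ is small enough in terms of $K$. Then $b\rho^n=1+O(\eta)$, the limit $\Pi':=\lim_k\rho^{-k}L^k$ is a nonnegative rank-one projection, and
\[
\|\Pi'-\Pi\|=O(\eta),\qquad\|\rho^{-k}L^k-\Pi'\|=O(b\,3^{-k/n}).
\]
The implied constants depend only on $K$.
\end{lemma}

\textbf{Proof.} The resolvent of $\Pi$ is $\Pi/(z-1)+(I-\Pi)/z$. It is bounded outside the discs $|z|<1/4$ and $|z-1|<1/4$. There, by the Neumann series, the resolvent of $A:=bL^n$ exists and differs from it by $O(\eta)$. Integration over the two circles shows that $A$ has a simple eigenvalue $\zeta=1+O(\eta)$, that its spectral projection $\Pi'$ satisfies $\|\Pi'-\Pi\|=O(\eta)$, and that $\|A^k(I-\Pi')\|=O(4^{-k})$.

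Since $A$ is real, so is $\zeta$, and $\Pi'=\lim\zeta^{-k}A^k\ge0$. The number $\zeta$ is the spectral radius of $A$, so $\zeta=b\rho^n$. As $L$ commutes with $\Pi'$ and is nonnegative, $L\Pi'=\rho\Pi'$. The last estimate now follows from $\|L\|\le1$.

Lemma \ref{Lpert} is proved.

\textbf{Proof of Theorem \ref{t3}.} Let $S_t$ be the semigroup of $Y$ killed on leaving $U:=\{|z|<1\}$. We use the following classical facts about Bessel processes and Brownian motion. For bounded $f$, the function $S_tf(z)$ is continuous in $(t,z)$ for $t>0$ and vanishes for $z\notin U$. The eigenfunction expansion gives
\begin{equation}\label{St}
\|e^{\lambda_0t}S_t-\varphi\nu\|\to0,\qquad t\to\infty .
\end{equation}
Here $\varphi$ is continuous, positive on $U$ and zero outside $U$. The probability measure $\nu$ has a positive density on $U$, and $\nu\varphi=1$. By scaling and the continuity of $S_t1$, the law of $\max_{s\le t}|Y_s|$ has no atoms.

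Define $N=N(x)$ by $aN^\gamma=\log(1/x)$. In Steps 1--3 we let $x\to0$, and $y=y(x)$ is arbitrary subject to $\log y\sim\log x$. Put
\[
K_r(i,j):=P(i,j)\mathbf 1\{|j|<rN\},\qquad K:=K_1 .
\]
By (a), for bounded continuous $f$ and $n/N^2\to t>0$,
\begin{equation}\label{inv}
\sup_i\big|\big(K^nf(\cdot/N)\big)(i)-S_tf(i/N)\big|\to0 .
\end{equation}
The same holds for $K_r$ and the ball of radius $r$.

\emph{Step 1: $\|P_y^n-K^n\|\to0$ for $n=[tN^2]$.} Fix $\delta\in(0,1)$. For small $x$ we have $P_y\le K_{1+\delta}$. There is also an $\eta>0$ such that $u_j\le y^{-1+2\eta}$ on $J:=\{j:|j|<(1-\delta)N\}$. By (\ref{Px}), for $i\in J$,
\begin{align*}
\sum_{j\in J}\big(P(i,j)-P_y(i,j)\big)&\le u_i^{-1}\mathbb E\Big[\min(1,yW_i)\sum_{j\in J}u_jZ_{ij}\Big]\\
&\le y^\eta+u_i^{-1}\mathbb E\big[W_i;\,Z_i>y^{-\eta}\big].
\end{align*}
The second inequality holds because $\sum_{j\in J}u_jZ_{ij}\le y^{-1+\eta}$ when $Z_i\le y^{-\eta}$. By (\ref{tail}) the bound is $o(N^{-2})$, uniformly in $i\in J$.

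Hence, for $i\in J$, the row $P_y^n(i,\cdot)$ dominates $K_{1-\delta}^n(i,\cdot)$ up to a total mass $o(1)$. For $i\notin J$ this is trivially true, since the latter row has mass $o(1)$. Therefore
\[
\|P_y^n-K^n\|\le2\,\|K_{1+\delta}^n1-K_{1-\delta}^n1\|+o(1).
\]
By (\ref{inv}), the limit of the right-hand side tends to zero with $\delta$.

\emph{Step 2: approximation of $K^n$ by a matrix of rank one.} For $\|f\|\le1$ let $\bar f:=K^{[N^2]}f$. With $k=[\varepsilon N^2]$ and $\varepsilon<1$,
\[
|\bar f(i)-\bar f(j)|\le\|P^k(i,\cdot)-P^k(j,\cdot)\|+\big(1-K^k1(i)\big)+\big(1-K^k1(j)\big).
\]
Let $i,j\in J$ and $|i-j|=o(N)$. By (b) and (\ref{inv}), the upper limit of the right-hand side tends to zero with $\varepsilon$. For $i\notin J$ we have $|\bar f(i)|\le S_11(i/N)+o(1)$, which is small if $\delta$ is small. By the Arzel\`a-Ascoli argument, every sequence of such vectors $f$ has a subsequence along which $\sup_i|\bar f(i)-f^*(i/N)|\to0$, where $f^*$ is continuous and $\|f^*\|\le1$.

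Define a column $\varphi^N$ and a nonnegative row $\nu^N$ by
\[
\varphi^N(i):=\varphi(i/N),\qquad\nu^Nf:=e^{\lambda_0}\int\bar f([Nz])\,\nu(dz),
\]
where $[Nz]$ is a type nearest to $Nz$. Applying (\ref{inv}) to $f^*$, we obtain for $t>1$
\[
\limsup_{N\to\infty}\big\|e^{\lambda_0t}K^{[tN^2]}-\varphi^N\nu^N\big\|\le e^{\lambda_0}\big\|e^{\lambda_0(t-1)}S_{t-1}-\varphi\nu\big\| .
\]
By (\ref{St}) the right-hand side tends to zero as $t\to\infty$. Also, (\ref{inv}) and $\nu S_1=e^{-\lambda_0}\nu$ show that $\nu^Nf(\cdot/N)\to\nu f$ for bounded continuous $f$. In particular, $\nu^N1\to1$ and $\nu^N\varphi^N\to1$.

\emph{Step 3: the process belongs to $\mathcal N$.} By Steps 1 and 2, Lemma \ref{Lpert} applies to
\[
L=P_y,\qquad n=[tN^2],\qquad b=e^{\lambda_0t},\qquad\Pi=\varphi^N\nu^N/(\nu^N\varphi^N),
\]
with $\eta$ as small as we wish when $t$ is large. Write $\Pi'=\varphi_y\nu_y$, where $\nu_y$ is a probability vector. Neither $\Pi'$ nor $\ell(y)$ depends on $t$. Letting $t\to\infty$, we conclude that
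\begin{equation}\label{lim}
N^2\ell(y)\to\lambda_0,\qquad\|\varphi_y-\varphi^N\|\to0,\qquad\|\nu_y-\nu^N\|\to0 .
\end{equation}
This proves (ii), and shows that $\varphi_x(i)\to\varphi(0)>0$ for each $i$. The exponential bound in (i) is the last estimate of Lemma \ref{Lpert} for one fixed large $t$.

Since $P_x\le P$ has finitely many nonzero columns, $e^{-\ell(x)}\le\lim_n(M^{(n)}_{ii})^{1/n}\le1$. So (\ref{lim}) implies criticality. Property (a) gives $P^n(i,j)\to0$, that is, $M_{ij}^{(n)}\to0$.

\emph{Step 4: the asymptotic relations.} By (\ref{lim}), as $s\to\infty$,
\[
\ell(e^{-s})\sim\lambda_0(a/s)^{2/\gamma}=\beta\kappa^{1/\beta}s^{1-1/\beta},\qquad V(e^s)\sim(s/\kappa)^{1/\beta}.
\]
Part 1 now follows from Theorem \ref{t1}. Part 3 follows from Theorem \ref{t2}, because $\ell_{n-[tn]}/\ell_n\to(1-t)^{\beta-1}$ and $\mathbb P(R(\tau)=1)=e^{-\tau}$.

To prove part 2, fix $y>0$ and put $m:=[y/\ell_n]$. Then
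\[
s:=\log(1/q(m))\sim\kappa\big(y/(\beta\kappa)\big)^\beta n^{\beta(1-\beta)}.
\]
Since $\inf_ju_j>0$, we have $|\mathbf Z(n)|=O(W(n))$. So Lemma \ref{Lyag}, with $A_n$ the set of all types, gives for each $\varepsilon>0$
\[
\limsup_{n\to\infty}\mathbb P_i\big(\log|\mathbf Z(n)|>(1+\varepsilon)s\,\big|\,\mathbf Z(n)\ne\mathbf0\big)\le e^{-y}.
\]
Now take $A_n=\{j:|j|\le\delta N(x_m)\}$. By (\ref{lim}), $\nu^{(m)}(A_n)\to\nu\{|z|\le\delta\}>0$. On $A_n$ we have $\log u_j\le(\delta^\gamma+o(1))s$. Choosing $\delta^\gamma<\varepsilon$ and using Lemma \ref{Lyag} again, we get
\[
\liminf_{n\to\infty}\mathbb P_i\big(\log|\mathbf Z(n)|>(1-\varepsilon)s\,\big|\,\mathbf Z(n)\ne\mathbf0\big)\ge e^{-y}.
\]
The two estimates yield part 2.

Theorem \ref{t3} is proved.

\textbf{Remark.} Consider the class $\mathcal M_1^0$ of \cite{VDT}. There $\mathbf M$ is positive recurrent, $u$ is bounded, and the left eigenvector $v$ satisfies $\sum_jv_j=\sum_ju_jv_j=1$. Moreover, $M_{ij}\le C'u_iv_j$ and $\sup_i\mathbb E[Z_i;Z_i>K]/\mathbb EZ_i\to0$ as $K\to\infty$.

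These conditions imply (\ref{u}). With $\pi_j:=u_jv_j$ they give $P(i,j)\le C'\pi_j$, so $\|P^n-1\pi\|\to0$. They also give $\|P_x-P\|\to0$, by the first inequality of Step 1 with $J=\mathbb N$. Lemma \ref{Lpert} then shows that $P_x$ has a uniform spectral gap, $\|\varphi_x-1\|\to0$ and $\|\nu_x-\pi\|\to0$. From $(1-e^{-\ell(x)})\pi\varphi_x=\pi(P-P_x)\varphi_x$ we obtain
\[
\Phi(x)\sim x\,\pi(P-P_x)1=x-\sum_iv_i\big(1-F_i(1-xu)\big).
\]
The right-hand side is the function denoted by $\Phi$ in \cite{VDT}. So such a process belongs to $\mathcal N$ as soon as this function, divided by $x$, is positive and varies slowly in the sense of (ii).

\end{document}
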